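\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\def\QED{\hfill$\square$}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\dv{\mathop{\rm div}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}

\begin{document}
\title{{\bf On the invariant measures of nonholonomic systems which are not unimodular}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\it Abstract}
\end{center}
For a nonholonomic system of kinetic energy type, the standard test for an invariant measure is the exactness of a certain 1-form (unimodularity). This test is sharp for densities which are smooth at the states of rest. We show that it is far from sharp on the positive energy levels. Among the systems with two degrees of freedom which preserve a smooth volume on these levels, the unimodular ones form a nowhere dense set, on every closed base manifold except the surfaces of negative Euler characteristic. This covers the generalized Chaplygin systems whose shape space is a sphere or a torus, for which explicit analytic examples are given. Even uniform hyperbolicity does not restore the test: we construct a completely nonholonomic system on a closed six-dimensional manifold whose flow is Anosov and preserves a smooth volume, but which is not unimodular.

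\begin{center}
1. {\it Introduction}
\end{center}
Nonholonomic systems conserve energy, but they need not obey Liouville's theorem. Whether a given system has an invariant measure decides much of its behaviour. Such a measure excludes attractors, makes ergodic theory available, and saves one first integral in the Euler--Jacobi integration theorem \cite{AKN}. The problem goes back to Blackall \cite{Bl}, and was raised for generalized Chaplygin systems by Koiller \cite{Ko}.

Cantrijn, Cort\'es, de Le\'on and Mart\'{\i}n de Diego \cite{CCLM} proved that a generalized Chaplygin system of kinetic energy type preserves a smooth volume on its reduced phase space if and only if a 1-form $\beta$ on the shape space is exact. Related criteria appear in \cite{Koz,ZB,CB}. Fedorov, Garc\'{\i}a-Naranjo and Marrero \cite{FGM}, and independently Grabowski \cite{Gr}, showed that the general condition is the unimodularity of the underlying almost Poisson structure. It has been used to rule out invariant measures in a number of classical problems \cite{FGM}.

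The necessity of this condition is proved by differentiating Liouville's equation at zero velocity. The states of rest, however, form an invariant set of measure zero, and the applications mentioned above only need a measure on the positive energy levels. One would therefore like to know whether unimodularity is still necessary there, at least typically, or for chaotic systems.

The strongest evidence in favour is a theorem of Dairbekov and Paternain \cite{DP1} on Gaussian thermostats. In the present language, it says that a Chaplygin system with two degrees of freedom whose flow on an energy level is Anosov preserves a smooth volume on that level only if $\beta$ is exact. Partial extensions to higher dimensions are in \cite{DP2}. The exceptions known to us are of a special kind. Garc\'{\i}a-Naranjo and Marrero \cite{GM} have an example with a velocity dependent density, which relies on a potential. Garc\'{\i}a-Naranjo, Ortega and Ure\~na \cite{GOU} have a non-unimodular Suslov system with an invariant density which vanishes on a null set. The Weyl connections on the sphere whose geodesics are the great circles \cite{Me} give a finite-dimensional family of periodic flows with non-closed $\beta$.

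In this paper we show that, with two degrees of freedom, the failure of the criterion is the rule. Our main result (Theorem 6.1) states that every unimodular system on a closed manifold $N$ is a $C^\infty$ limit of systems which preserve a smooth volume on each positive energy level and are not unimodular. The only exceptions occur when $N$ is a surface of negative Euler characteristic. Consequently, the criterion detects only a nowhere dense subset of the volume preserving systems. We then construct a completely nonholonomic system whose flow is Anosov and volume preserving, and which is not unimodular (Theorem 6.3). Thus the theorem of Dairbekov and Paternain does not extend to general nonholonomic systems, even with two degrees of freedom. Anosov flows derived from partially hyperbolic nonholonomic flows were studied in \cite{CO}; here the nonholonomic flow is itself Anosov.

The proof has two parts. The first is an exact formula which turns a conformal Killing tensor into a volume preserving deformation. The second is an existence theorem: when $\dim N\geq 3$, an arbitrarily small perturbation of any system creates such a tensor. It exploits the nonintegrability of the constraints. We use the operators of Guillemin and Kazhdan \cite{GK}, H\"ormander's localized approximate solutions of equations of Lewy type \cite{Ho}, and a weak form of Donaldson's quantitative transversality \cite{Do}. The idea of absorbing a very small error into the coefficients of a complex vector field is familiar from Nirenberg's work \cite{Ni}.

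The paper is organized as follows. Section 2 describes the class of systems. Section 3 contains the deformation formula and explicit examples. In Section 4 we specialize to two degrees of freedom and treat the Chaplygin case. Conformal Killing tensors in higher dimensions are constructed in Section 5. The main theorems are proved in Section 6. A linear equation used in Section 5 is solved in an Appendix.

All objects are of class $C^\infty$. Unless otherwise stated, $N$ is a closed connected manifold of dimension $n$. Distances and the $C^r$ norms $\|\cdot\|_r$ refer to fixed auxiliary metrics and connections.

\begin{center}
2. {\it Kinetic systems}
\end{center}

2.1. {\it The reduced dynamics}

A {\bf kinetic system} with $d\geq2$ degrees of freedom on $N$ consists of a subbundle $\D\subset TN$ of rank $d$, a fibre metric $g$ on $\D$, and a metric connection $\nabla$ along $\D$. The last means that $\nabla_UW$ is defined for sections $U,W$ of $\D$. The motions are the curves satisfying
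\[
\dot c\in\D,\qquad \nabla_{\dot c}\dot c=0 .
\]
All positive energy levels carry the same flow, up to a constant change of time. We therefore work on the unit sphere bundle $P\subset\D$, and denote by $X$ the generator of the flow on $P$. Curves tangent to $\D$ are called horizontal.

A Riemannian metric on $N$ and a constraint distribution $\D$ give such a system. If ${\cal P}$ is the orthogonal projector onto $\D$, then $\nabla$ is the projection of the Levi-Civita connection. By Koszul's formula, it is the only metric connection along $\D$ with
\begin{equation}\label{koszul}
\nabla_UW-\nabla_WU={\cal P}[U,W].
\end{equation}
Suppose that a group acts freely and properly, preserving the metric and the constraints, and that no nonzero vector tangent to an orbit lies in $\D$. Then the quotient again carries a kinetic system. For a generalized Chaplygin system the quotient $N$ is the shape space and $\D=TN$.

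For any kinetic system, put
\[
\T(U,W)=[U,W]-\nabla_UW+\nabla_WU .
\]
This is a bundle map $\Lambda^2\D\to TN$. Its class modulo $\D$ is the curvature of the distribution.

{\sc Lemma 2.1.} {\it (i) If some complement of $\D$ contains the image of $\T$, the system is the nonholonomic system of a Riemannian metric on $N$. This holds, in particular, if the curvature of $\D$ is injective at every point.

(ii) Every kinetic system is the reduction of a nonholonomic system on $N\times\mathbb{T}^p$, for some $p$. If $\D=TN$, the latter is a Chaplygin system.}

{\it Proof.} For (i), extend $g$ to a metric for which the complement is orthogonal to $\D$. Then (\ref{koszul}) holds. For (ii), take 1-forms $A^1,\dots,A^p$ whose differentials span $\Lambda^2T^*N$ everywhere. Lift the system to $N\times\mathbb{T}^p$ by imposing $\dot s^j=A^j(\dot c)$. The lifted distribution has injective curvature, and the construction in (i) can be made invariantly. \QED

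2.2. {\it Unimodular and volume preserving systems}

Fix a positive density $\mu$ on $N$, and let $\nu$ be its product with the standard measure on the fibres of $P$. Since the equations of motion are quadratic in the velocities,
\[
\dv_\nu X=-\beta(v)
\]
for a section $\beta$ of $\D^*$, the {\bf modular form}. For a Chaplygin system with its Riemannian density, this is the 1-form of \cite{CCLM}. Replacing $\mu$ by $e^f\mu$ replaces $\beta$ by $\beta-df|_{\D}$.

The system is {\bf unimodular} if $\beta=0$ for some $\mu$. In that case $\beta$ has zero integral over every closed horizontal curve, whatever the choice of $\mu$. By \cite{CCLM,FGM,Gr}, a kinetic system preserves a smooth positive density on the whole of $\D$ if and only if it is unimodular.

We call the system {\bf volume preserving} if $X$ preserves $\rho\,\nu$ for some smooth $\rho>0$ on $P$. Extending $\rho$ homogeneously with degree zero, one then obtains an invariant measure on the whole of $\D$. Its density is bounded above and below by positive constants, and is smooth away from the zero section.

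\begin{center}
3. {\it Conformal Killing tensors and invariant measures}
\end{center}

3.1. {\it A deformation formula}

For a section $E$ of $\D$, let $E^\perp$ be the vertical vector field on $P$ whose value at $v$ is $E-g(E,v)v$. Then $X+E^\perp$ belongs to the kinetic system with connection
\[
\nabla_UW-g(U,W)E+g(E,W)U .
\]
When $X$ is a Riemannian geodesic field, this is the Gaussian thermostat with external field $E$ (cf.\ \cite{PW}).

We identify a symmetric endomorphism $R$ of $\D$ with the function $R(v)=g(Rv,v)$ on $P$. It is a {\bf conformal Killing tensor} if $XR=\theta(v)$ for some section $\theta$ of $\D^*$.

{\sc Proposition 3.1.} {\it Suppose that $\dv_\nu X=0$, and let $R$ be positive definite. The system $X+E^\perp$ has modular form $(d-1)\,g(E,\cdot)$. It preserves $R(v)^{-(d-1)/2}\nu$ if and only if $R$ is a conformal Killing tensor of $X$ and}
\begin{equation}\label{field}
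E=-\tfrac12R^{-1}\theta^\sharp .
\end{equation}

{\it Proof.} On each sphere one has
\[
\dv E^\perp=-(d-1)g(E,v),\qquad E^\perp R=2g(RE,v)-2g(E,v)R(v).
\]
Liouville's equation for the stated density is $(X+E^\perp)R=-2g(E,v)R(v)$. It therefore reduces to $XR=-2g(RE,v)$. \QED

3.2. {\it Examples}

Let $N=N_1\times N_2$ be a Riemannian product, with $\D=TN$ and geodesic field $X$, and let $h$ be {\it any} positive function on $N$. Write $v=v_1+v_2$. The function $R(v)=h+|v_1|^2$ satisfies $XR=dh(v)$, and (\ref{field}) gives
\begin{equation}\label{product}
E=-\frac12\left(\frac{{\rm grad}_1h}{1+h}+\frac{{\rm grad}_2h}{h}\right).
\end{equation}
Up to an exact form and a nonzero constant factor, $\beta$ is the partial differential of $\log(1+1/h)$ along $N_1$. So $\beta$ is not closed, unless $\log(1+1/h)$ is the sum of a function on $N_1$ and a function on $N_2$. By Lemma 2.1 we obtain volume preserving Chaplygin systems with non-closed $\beta$, with any number of degrees of freedom.

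For $d=2$ they can be realized with the constraint of the classical nonholonomic particle in $\R^3$. Put $\zeta=\dot z-y\dot x$, impose $\zeta=0$, and take
\[
L=\tfrac12\left((\dot x-E_2\zeta)^2+(\dot y+E_1\zeta)^2+\zeta^2\right),\qquad
E_1=-\frac{h_x}{2(1+h)},\quad E_2=-\frac{h_y}{2h},
\]
with, say, $h=2+\sin x\sin y$. D'Alembert's principle yields
\[
\ddot x=\dot y\,(E_1\dot y-E_2\dot x),\qquad \ddot y=-\dot x\,(E_1\dot y-E_2\dot x).
\]
Here $\beta=E_1dx+E_2dy$ is not closed. Nevertheless the measure
\[
\left(h+\frac{\dot x^2}{\dot x^2+\dot y^2}\right)^{-1/2}dx\,dy\,d\dot x\,d\dot y
\]
is invariant, and its density is positive and analytic on every positive energy level.

\begin{center}
4. {\it Systems with two degrees of freedom}
\end{center}

4.1. {\it The conformal Killing equation}

From now on $d=2$ and $\D$ is oriented, so that $P$ is a principal circle bundle. A local trivialization of $P$, with angle $\varphi$, amounts to an orthonormal basis $e_1,e_2$ of $\D$, and
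\begin{equation}\label{form}
X=\cos\varphi\,e_1+\sin\varphi\,e_2+(a\cos\varphi+b\sin\varphi)\,\partial_\varphi .
\end{equation}
Here $a,b$ are local functions on $N$, with $\nabla_{e_1}e_2=ae_1$ and $\nabla_{e_2}e_1=-be_2$. Conversely, a vector field on $P$ which is locally of the form (\ref{form}), with $e_1,e_2$ independent, determines a kinetic system. We denote by ${\cal S}(P)$ the set of these vector fields, with the $C^\infty$ topology.

A complex function or vector field on $N$, given in each trivialization, has {\bf weight} $j$ if its product with $e^{ij\varphi}$ does not depend on the trivialization. Functions of weight $j$ are thus the sections of a Hermitian line bundle. The vector field
\[
Z=\tfrac12(e_1-ie_2)
\]
has weight one. Any vector field of weight one with independent real and imaginary parts will be called a {\bf frame}. A frame determines $\D$ and $g$.

Given a frame $Z$ and a density $\mu$, there is exactly one system with frame $Z$ and $\beta=0$, namely
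\[
X_Z=2\re\left(e^{i\varphi}\big(Z+i(\dv_\mu Z)\,\partial_\varphi\big)\right).
\]
Every unimodular system is of this form, and $X_Z$ depends continuously on $Z$ and $\mu$. For $K$ of weight two we have
\begin{equation}\label{split}
X_Z(Ke^{2i\varphi})=\eta_+(Z,K)e^{3i\varphi}+\eta_-(Z,K)e^{i\varphi},
\end{equation}
where
\[
\eta_+(Z,K)=ZK-2K\dv Z,\qquad \eta_-(Z,K)=\bar ZK+2K\dv\bar Z .
\]
These have weights three and one. By (\ref{split}), the function
\[
R_t=1+2t\re(Ke^{2i\varphi}),\qquad t\neq0,
\]
is a conformal Killing tensor if and only if $\eta_+(Z,K)=0$. It will be important that $\eta_+$ is linear in $Z$ as well as in $K$, and makes sense for every vector field of weight one. We also note that
\begin{equation}\label{modulus}
\bar Z|K|^2=\bar K\,\eta_-(Z,K)+K\,\overline{\eta_+(Z,K)} .
\end{equation}

{\sc Proposition 4.1.} {\it Suppose that $\D$ is bracket generating, that $\eta_+(Z,K)=0$, and that $\eta_-(Z,K)$ is not identically zero. Then $X_Z$ is a limit of volume preserving systems with frame $Z$, each of which has a closed horizontal curve with $\oint\beta\neq0$. In particular, these systems are not unimodular.}

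{\it Proof.} By (\ref{modulus}) there is a point $x_0$ where $K\neq0$ and $d|K|$ does not vanish on $\D$. Near $x_0$ use a trivialization in which $K=\kappa>0$. Multiplying $K$ by a constant of modulus one rotates the corresponding basis. We may therefore assume that $e_1\kappa$ and $e_2\kappa$ are both nonzero at $x_0$.

For small $t$, Proposition 3.1 applied to $R_t$ gives volume preserving systems $X_t$ which tend to $X_Z$. Near $x_0$, the eigenvalues of $R_t$ on $e_1,e_2$ are $1\pm2t\kappa$. Evaluating $X_ZR_t$ at $\varphi=0$ and $\varphi=\pi/2$ gives $\theta(e_1)=2t\,e_1\kappa$ and $\theta(e_2)=-2t\,e_2\kappa$. By (\ref{field}), the modular form of $X_t$ is
\begin{equation}\label{betat}
\beta_t=-\tfrac12\,d\log(1-2t\kappa)|_{\D}-\frac{2t}{1-4t^2\kappa^2}\,\omega ,
\end{equation}
where $\omega(e_1)=e_1\kappa$ and $\omega(e_2)=0$.

Take a small coordinate box around $x_0$ in which $\kappa$ is one of the coordinates, and put $\kappa_0=\kappa(x_0)$. Short integral curves of $e_1$ and $e_2$ through $x_0$ each cross the level $\kappa=\kappa_0$ once, transversally. By Chow's theorem, their endpoints can be joined by a horizontal path in $\{\kappa>\kappa_0\}$ and by another in $\{\kappa<\kappa_0\}$, both inside the box. This gives a closed horizontal curve. If $F$ is continuous and supported sufficiently near $\kappa_0$, only the arc tangent to $e_1$ contributes to $\oint F(\kappa)\,\omega$, so that
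\[
\oint F(\kappa)\,\omega=\pm\int F(s)\,ds .
\]
Since $\kappa>0$, Weierstrass' theorem implies that $\oint\kappa^{2j}\omega\neq0$ for some $j\geq0$. By (\ref{betat}), the analytic function $t\mapsto\oint\beta_t$ is not identically zero. Hence it is nonzero for all small $t\neq0$. \QED

4.2. {\it Chaplygin systems}

{\sc Proposition 4.2.} {\it Let $N$ be a closed oriented surface.

(i) If $\chi(N)\geq0$, every unimodular system is a limit of volume preserving systems with the same frame and with $d\beta\not\equiv0$.

(ii) If $\chi(N)<0$, the geodesic field of a negatively curved metric has a neighbourhood in which every volume preserving system is unimodular.}

{\it Proof.} (i) In an isothermal coordinate write $g=e^{2\sigma}|dz|^2$ and $Z=e^{-\sigma}\partial_z$. Let $\mu$ be $J$ times the area form. Then
\[
\eta_+(Z,K)=e^{-\sigma}\left(\partial_zK-2K\,\partial_z\log(Je^\sigma)\right).
\]
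The sphere and the torus carry a nonzero holomorphic vector field $f\partial_z$. The function $K=(Je^\sigma\bar f)^2$ has weight two and solves $\eta_+(Z,K)=0$. After an arbitrarily small change of $J$, the modulus $|K|$ is not constant. Then $\eta_-(Z,K)\not\equiv0$ by (\ref{modulus}), and Proposition 4.1 applies. The closed curve found in its proof is contractible, so $d\beta\not\equiv0$.

(ii) By (\ref{form}), every system on a surface is a Gaussian thermostat, and $\beta=g(E,\cdot)$ for the area form. The systems near the given geodesic field are Anosov. Theorem A of \cite{DP1} states that an Anosov Gaussian thermostat on a closed surface has zero entropy production if and only if $E$ is a gradient. The entropy production is zero when there is a smooth invariant volume. \QED

\begin{center}
5. {\it Existence of conformal Killing tensors}
\end{center}

Throughout this section $n\geq3$ and $\mu$ is fixed. The plan is to find a section $K$ for which $\eta_+(Z,K)$ is extremely small, and then to solve
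\[
\eta_+(Y,K)=-\eta_+(Z,K)
\]
for a small correction $Y$ of the frame. Lemma A.1 does this when $K$ is quantitatively transverse to zero, in the following sense. Fix a unitary connection $\nabla^0$ on the line bundle of weight two. We say that $K$ is {\bf $\tau$-transverse} at $x$ if either $|K(x)|\geq\tau$, or the real covector $\re(\bar\alpha\nabla^0K(x))$ has norm at least $\tau$ for every unit element $\alpha$ of the fibre.

5.1. {\it General position}

Let $\ell$ be the class of $[e_1,e_2]$ in $TN/\D$. Let $\ell'$ be the pair formed by $\ell$ and its covariant derivative along $\D$; it is a section of a bundle of rank $3(n-2)$. We say that $Z$ is in {\bf general position} if:
\begin{enumerate}
\item[(a)] $\D$ is bracket generating;
\item[(b)] $\ell$ and $\ell'$ are transverse to zero;
\item[(c)] when $n\geq6$, the derivative of $\ell$ is injective on $\D$ at each zero of $\ell$.
\end{enumerate}
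In that case $S=\{\ell=0\}$ is a closed surface, possibly empty. The set $S_0=\{\ell'=0\}$, which consists of the points of $S$ where $\D=TS$, is finite.

{\sc Lemma 5.1.} {\it The frames in general position form an open and dense set.}

{\it Proof.} Openness is clear. Locally, $\D$ is spanned by $U_p=\partial_p+\sum_{j\geq3}A_p^j\partial_j$, $p=1,2$. Let $\ell^j$ be the components of $[U_1,U_2]$. The functions $\ell^j,U_1\ell^j,U_2\ell^j$ define a submersion on the space of 2-jets of $A$, as one sees by varying $\partial_1A_2^j$, $\partial_1^2A_2^j$ and $\partial_1\partial_2A_2^j$. Thom's transversality theorem gives (b). It also gives (c), since the excluded jets have codimension $(n-2)+(n-3)>n$.

Similarly, by varying $\partial_1^pA_2^j$ one sees that the components of $({\rm ad}\,U_1)^pU_2$, for $1\leq p\leq2n-2$, define a submersion on the $(2n-2)$-jets. They form an $(n-2)\times(2n-2)$ matrix, and the matrices of less than maximal rank have codimension $n+1$. This gives (a). \QED

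5.2. {\it Solutions near the zeros of the curvature}

{\sc Lemma 5.2.} {\it Every frame can be approximated by frames $Z$ in general position for which there is a section $K_0$ of weight two, transverse to zero, with $\eta_+(Z,K_0)=0$ in a neighbourhood of $S$.}

{\it Proof.} Start with $Z$ in general position. Fix $r\geq3$ so large that general position is stable under $C^r$-small perturbations of $Z$. We perform the same construction twice, first with $\Sigma=S_0$ and then with $\Sigma=S$.

Let $\Sigma_0\subset\Sigma$ be the set where $Z$ is tangent to $\Sigma$. It is empty the first time and equals $S_0$ the second time. Suppose that $K$ is nonzero and solves $\eta_+(Z,K)=0$ near $\Sigma_0$. Modifying $K$ away from $\Sigma_0$, arrange that $K|_\Sigma$ is transverse to zero.

Assume that $\eta_+(Z,K)$ vanishes to order $j\geq0$ along $\Sigma$. Its leading part is a homogeneous polynomial of degree $j$ on the normal spaces of $\Sigma$, and it is zero near $\Sigma_0$. Adding to $K$ a term of degree $j+1$ in the normal variables changes this leading part by the derivative of that term along the normal component of $Z$. Off $\Sigma_0$ the normal component is nonzero, so this operation is surjective on homogeneous polynomials. Taking the solution of least norm, we raise the order of vanishing. By induction and Borel's lemma, we can make $\eta_+(Z,K)$ vanish to infinite order on $\Sigma$ without changing $K|_\Sigma$. Finally, modify $K$ away from $\Sigma$ so that it is transverse to zero on $N$ and has at least one zero.

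Let $u_\varepsilon$ be the product of $\eta_+(Z,K)$ with a standard cut-off function, equal to one within distance $\varepsilon$ of $\Sigma$ and to zero beyond distance $2\varepsilon$. Then $\|u_\varepsilon\|_{r+1}=O(\varepsilon^j)$ for every $j$. Lemma A.1, applied to the fixed section $K$, gives $Y_\varepsilon$ with $\eta_+(Y_\varepsilon,K)=-u_\varepsilon$ and $\|Y_\varepsilon\|_r=O(\varepsilon^j)$ for every $j$. Hence $\eta_+(Z+Y_\varepsilon,K)=0$ within distance $\varepsilon$ of $\Sigma$.

By (b), the set $S_0$, respectively $S$, of the new frame lies within distance $O(\varepsilon^2)$ of $\Sigma$. The first application therefore provides the hypothesis for the second, and the second proves the lemma. \QED

5.3. {\it Localized approximate solutions}

Away from $S$ we use H\"ormander's construction \cite{Ho}.

{\sc Lemma 5.3.} {\it Let $A\subset N\setminus S$ be compact and let $q\geq3$ be an integer. Around each point of $A$ there are coordinates $\xi=(w,y_2,\dots,y_{n-1})\in\C\times\R^{n-2}$, with $Z=\partial_{\bar w}$ at the origin, and polynomials $\psi,\lambda,f_1,\dots,f_{n-1}$ such that
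\[
\psi(0)=0,\qquad \im\psi=|\xi|^2+O(|\xi|^3),\qquad \lambda(0)=1,
\]
\[
f_1=w+O(|\xi|^2),\qquad f_p=y_p+O(|\xi|^2)\quad(p\geq2),
\]
and such that $Z\psi$, $Zf_p$ and $\eta_+(Z,\lambda)$ are $O(|\xi|^q)$. All bounds are uniform over $A$.}

{\it Proof.} Obtain the coordinates by an affine change in one of finitely many fixed charts. The operator $\partial_{\bar w}$ maps the homogeneous polynomials of degree $j+1$ onto those of degree $j$. So $\lambda$ and the $f_p$ can be found degree by degree.

Let $f$ be a real linear combination of $f_2,\dots,f_{n-1}$. At the origin $df$ is real and annihilates $\D$, and $\bar ZZf=Z\bar Z\bar f=0$. Therefore
\[
df([Z,\bar Z])=[Z,\bar Z]\bar f=\bar ZZ(f-\bar f)=2i\,\partial_w\partial_{\bar w}\im f .
\]
Since $[Z,\bar Z]=\frac i2[e_1,e_2]\notin\D\otimes\C$, we can choose $f$ with $\partial_w\partial_{\bar w}\im f(0)=1$. The quadratic part of $\im f$ is then $|w|^2+\re H(w,y)$, for a complex quadratic polynomial $H$ in $w$ and $y$. Put
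\[
\psi=f-iH(f_1,\dots,f_{n-1})+i\sum_{p\geq2}f_p^2 .
\]
All these choices can be made locally continuously in the base point, which gives uniformity. \QED

Let $k$ be large. Let $\chi$ be a cut-off function equal to one for $|\xi|\leq1$ and to zero for $|\xi|\geq2$. For $z\in A$ define sections of weight two by
\[
G_z=\chi(k^{1/4}\xi)\,\lambda\,e^{ik\psi},\qquad G_{z,p}=f_pG_z\quad(0\leq p\leq n-1),
\]
where $f_0=1$. On their support $\frac12|\xi|^2\leq\im\psi\leq2|\xi|^2$. Where the cut-off is not one, these sections and all their derivatives decay faster than any power of $k$. Elsewhere $|\nabla^0G_z|\leq Ck|G_z|$. Using $|\xi|^je^{-k|\xi|^2/2}\leq Ck^{-j/2}$, we obtain for each $s$
\begin{equation}\label{beams}
\|G_{z,p}\|_s\leq Ck^s,\qquad \|\eta_+(Z,G_{z,p})\|_s\leq Ck^{s+1-q/2}.
\end{equation}

5.4. {\it The existence theorem}

{\sc Theorem 5.4.} {\it If $n\geq3$, every frame can be approximated in the $C^\infty$ topology by frames $Z'$ in general position for which there is a section $K$ of weight two with}
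\[
\eta_+(Z',K)=0,\qquad\eta_-(Z',K)\not\equiv0 .
\]

{\it Proof.} We may start from $Z$ and $K_0$ as in Lemma 5.2. Fix a large $r$, and let $\gamma=\gamma(n,r)$ be the exponent in Lemma A.1. The support of $u_0=\eta_+(Z,K_0)$ is disjoint from $S$. Write $u_0=\sum_iu_{0i}$, a finite nonempty sum in which $u_{0i}$ is supported in a closed coordinate ball $A_i\subset N\setminus S$. We take the centres $z_i$ of these balls to be distinct. Choose open sets $\Omega_i\supset A_i$ such that $A=\bigcup\overline{\Omega_i}$ is disjoint from $S$.

We shall choose an exponent $\Lambda>0$, then the order $q$, and finally let $k\to\infty$. Constants $C$ may depend on $\Lambda$ and $q$, but not on $k$.

Take a $k^{-1/2}$-dense subset ${\cal N}$ of $A$ which contains the $z_i$ and has at most $Ck^{n/2}$ points. Put
\begin{equation}\label{K}
K=k^{-\Lambda}K_0+k^{n+3}\sum_iG_{z_i,1}+\sum_{z\in{\cal N}}\sum_{p=0}^{n-1}c_{z,p}G_{z,p},
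\end{equation}
where the $c_{z,p}$ are independent and uniformly distributed in the unit disc. By (\ref{beams}), for each fixed $s$ and large $k$,
\begin{equation}\label{size}
\|K\|_s\leq k^{n+4+s},\qquad \eta_+(Z,K)=k^{-\Lambda}u_0+u_1,\qquad \|u_1\|_{r+1}\leq Ck^{n+r+5-q/2}.
\end{equation}

{\bf Zeros.} In the coordinates at $z_i$, consider the disc $y=0$, $|w|\leq k^{-2}$. On it we have $K=k^{n+3}w(1+o(1))+O(k^{n/2})$. Thus $K$ has winding number one on the boundary, and has a zero in $A_i$. We also have, at $z_1$,
\begin{equation}\label{minus}
\eta_-(Z,K)=k^{n+3}+O(k^{n/2+1}),\qquad |K|+|\nabla^0K|\leq Ck^{n+3}.
\end{equation}

{\bf Transversality.} For $\sigma\geq1$, let $N_\sigma$ be the set of points $x$ such that $|G_z(x)|\geq k^{-\sigma}$ for some $z\in{\cal N}$. Put
\[
m_\sigma=(n+1)(n+6)+(n+2)(\sigma+1)+1,\qquad \tau=k^{-m_\sigma}.
\]
We claim that, with probability at least $1-C/k$, the section $K$ is $\tau$-transverse at every point of $N_\sigma$.

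Fix $x\in N_\sigma$, a corresponding $z$, and a unit element $\alpha$ of the fibre over $x$. For large $k$, the cut-off of $G_z$ equals one at $x$. Freeze all coefficients except $c=(c_{z,p})_p\in\C^n$, and put $f=\sum_pc_{z,p}f_p$. At $\xi=0$, the real linear map
\[
c\longmapsto\big(f,\re(e^{is}df)\big)\in\C\times\R^n
\]
is onto for every real $s$. It is therefore uniformly onto for $|\xi|\leq k^{-1/4}$. Since $|G_z(x)|\geq k^{-\sigma}$ and $|\nabla^0G_z|\leq Ck|G_z|$ at $x$, the linear part of the affine map
\[
c\longmapsto\Phi(x,\alpha)=\big(K(x),\re(\bar\alpha\nabla^0K(x))\big)\in\R^{n+2}
\]
has a right inverse of norm at most $Ck^{\sigma+1}$. Consequently the event $|\Phi(x,\alpha)|\leq C\tau$ has probability at most $C(k^{\sigma+1}\tau)^{n+2}$.

The pairs $(x,\alpha)$ lie in a compact manifold of dimension $n+1$, on which $|\Phi|$ has Lipschitz constant at most $Ck^{n+6}$, by (\ref{size}). Those with $x\in N_\sigma$ contain a $\tau k^{-n-6}$-dense subset of at most $C(k^{n+6}/\tau)^{n+1}$ elements. If $\tau$-transversality fails somewhere in $N_\sigma$, then $|\Phi|\leq C\tau$ at one of these elements. The probability of this is at most
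\[
C(k^{n+6}/\tau)^{n+1}(k^{\sigma+1}\tau)^{n+2}=C/k ,
\]
which proves the claim.

Choose the coefficients so that the conclusion holds both for the exponent $1$ and for $\sigma=\Lambda+n+5$. We have $A\subset N_1$, because $|G_z|$ is bounded below within distance $k^{-1/2}$ of $z$. Outside $N_\sigma$, the two sums in (\ref{K}) and their first derivatives are $O(k^{-\Lambda-1})$. There the term $k^{-\Lambda}K_0$ dominates, and $K$ is $k^{-\Lambda}/C$-transverse. Altogether, $K$ is $k^{-m_1}$-transverse on $A$ and $k^{-m_\sigma}$-transverse on $N$. The exponent $m_1$ is independent of $\Lambda$, and both exponents are independent of $q$.

{\bf Correction of the frame.} Apply Lemma A.1 to each pair $A_i\subset\Omega_i$, with $B=k^{m_1+n+r+7}$. We obtain $Y_i$ with
\[
\eta_+(Y_i,K)=-k^{-\Lambda}u_{0i},\qquad \|Y_i\|_r\leq Ck^{\gamma(m_1+n+r+7)-\Lambda}.
\]
Choose $\Lambda$ so that the last exponent is $-1$. Next apply the lemma to the whole of $N$, with $B=k^{m_\sigma+n+r+7}$. We obtain $Y_*$ with
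\[
\eta_+(Y_*,K)=-u_1,\qquad \|Y_*\|_r\leq Ck^{\gamma(m_\sigma+n+r+7)+n+r+5-q/2}.
\]
Choose $q$ so that this exponent is at most $-1$.

Then $Z'=Z+\sum Y_i+Y_*$ is smooth, satisfies $\eta_+(Z',K)=0$, and has $\|Z'-Z\|_r\leq C/k$. For large $k$ it is a frame in general position. By (\ref{minus}), $\eta_-(Z',K)=k^{n+3}+O(k^{n+2})\neq0$ at $z_1$. Since $r$ was arbitrarily large, the theorem follows. \QED

\begin{center}
6. {\it The failure of the unimodularity criterion}
\end{center}

6.1. {\it The main theorem}

{\sc Theorem 6.1.} {\it Let $N$ be a closed connected manifold which is not a surface of negative Euler characteristic, and let $P$ be a principal circle bundle over $N$. Every unimodular system in ${\cal S}(P)$ is a $C^\infty$ limit of bracket generating systems which are volume preserving and not unimodular. The unimodular systems form a nowhere dense subset of the space of volume preserving systems.

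On every closed oriented surface of negative Euler characteristic, both statements are false.}

{\it Proof.} For surfaces, the approximation and the last assertion are contained in Proposition 4.2. For $n\geq3$, write the given system as $X_Z$, and apply Theorem 5.4 followed by Proposition 4.1.

It remains to show that each approximating system has a neighbourhood which contains no unimodular system. It has a closed horizontal curve with $\oint\beta\neq0$, based at some point $x$ and lying in one trivialization. Write the velocity of this curve in the basis $e_1,e_2$, and use the same components for a nearby system. This gives a horizontal path from $x$ to a nearby point, with nearly the same integral of $\beta$.

The proof of Chow's theorem (see \cite{Su}) provides a composition of flows of $e_1$ and $e_2$, for arbitrarily short times, which carries $x$ to itself and is a submersion as a function of the times. The image of a submersion still covers a fixed neighbourhood of $x$ after a small perturbation. Hence the path can be closed by an arbitrarily short horizontal path, provided the system is close enough. The integral of $\beta$ remains nonzero. \QED

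By Lemma 2.1, all systems in the theorem are reduced mechanical systems. When the curvature of the constraints does not vanish, no additional variables are needed.

{\sc Corollary 6.2.} {\it Consider a unimodular nonholonomic system of kinetic energy type on a closed connected manifold, whose constraint distribution is oriented, has rank two, and has nowhere vanishing curvature. An arbitrarily $C^\infty$-small change of the constraints and of the kinetic energy produces a system which preserves a smooth volume on every positive energy level, but none on its whole phase space.

The same holds for the reduced dynamics of a unimodular generalized Chaplygin system with shape space $S^2$ or $\mathbb{T}^2$ and nowhere vanishing curvature. In that case the constraints and the symmetry can be kept, and only the kinetic energy is changed.}

{\it Proof.} The vector $\T(e_1,e_2)$ of the given system is nonzero and orthogonal to $\D$. The corresponding vector of a nearby system is close to it. Together with the orthogonal complement of the old vector in $\D^\perp$, it spans a nearby complement of the new distribution. Now use Lemma 2.1(i). In the Chaplygin case the frame is unchanged, by Proposition 4.2, and the same construction is made invariantly on the total space. \QED

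6.2. {\it An Anosov counter example}

{\sc Theorem 6.3.} {\it Let $M$ be a closed connected K\"ahler manifold of negative sectional curvature and complex dimension $m\geq2$. Let $Q$ be its projectivized complex tangent bundle, of real dimension $4m-2$. There exist a Riemannian metric and a bracket generating distribution of rank two on $Q$ such that:
\begin{enumerate}
\item the nonholonomic flow is Anosov on every positive energy level;
\item it preserves a smooth volume on every such level;
\item the system is not unimodular.
\end{enumerate}}

Compact quotients of the complex ball \cite{Bo} provide such manifolds for every $m\geq2$. In particular there is an example with $\dim Q=6$.

{\it Proof.} Let $P$ be the unit tangent bundle of $M$. Multiplication by $e^{is}$ makes it a principal circle bundle over $Q$. The geodesic field $X$ assigns to $v$ the Levi-Civita horizontal lift of $v$. Let $X'$ assign to $v$ the horizontal lift of $iv$. Since the complex structure is parallel, the pullback of $X$ by $e^{is}$ is $\cos s\,X+\sin s\,X'$. The projections of $X$ and $X'$ to $Q$ are independent. Thus $X$ has the form (\ref{form}), and belongs to ${\cal S}(P)$. Liouville's measure is invariant under both the flow and the circle action, so $X$ is unimodular.

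The field $X$ is Anosov, and this property is $C^1$-open \cite{An}. Theorem 5.4 and Proposition 4.1 therefore give a system $X_1\in{\cal S}(P)$ which is Anosov, volume preserving and not unimodular, and whose frame is in general position.

We still have to realize the system by a metric on $Q$. For a function $f$ on $Q$, the field $e^fX_1$ again belongs to ${\cal S}(P)$. It is Anosov, being a time change of an Anosov flow \cite{AS}. Its invariant densities are those of $X_1$ multiplied by $e^{-f}$, so it is volume preserving and not unimodular. By (\ref{form}), this time change replaces the vector $T=\T(e_1,e_2)=[e_1,e_2]-ae_1-be_2$ by
\[
e^{2f}\big(T+(e_1f)e_2-(e_2f)e_1\big).
\]
Along the surface $S$ we have $T\in\D$. Since $\dim Q\geq6$, condition (c) gives $\D\cap TS=0$ on $S$. We can therefore prescribe $df|_{\D}$ along $S$, and so arrange that the new vector $T$ vanishes on $S$.

Choose any splitting $TQ=\D\oplus{\cal C}$ and write $T=(T_{\D},\ell)$. The section $\ell$ is transverse to zero, and $T_{\D}$ vanishes on its zero set. By Hadamard's lemma and a partition of unity, $T_{\D}=F\ell$ for a bundle map $F:{\cal C}\to\D$. The graph of $F$ is a complement of $\D$ which contains $T$. Lemma 2.1(i) now provides the metric. \QED

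{\sc Remark 6.4.} The flow in Theorem 6.3 is ergodic \cite{An} and has zero entropy production. For $m=1$, the starting system is the geodesic flow of a negatively curved surface, and Proposition 4.2(ii) shows that no such perturbation exists. For $m\geq2$, the starting distribution has positive codimension. It can then be made nonintegrable, and its curvature supplies the approximate solutions of Lemma 5.3.

{\sc Remark 6.5.} The example of Theorem 6.3 is not of Chaplygin type. For Chaplygin systems with three or more degrees of freedom, Section 3.2 shows that the criterion fails on energy levels. We have not been able to decide whether it can also fail for an Anosov system of that kind; for Gaussian thermostats this is the case left open in \cite{DP2}. Note also that Corollary 6.2 perturbs the kinetic energy among all Riemannian metrics, and not within a prescribed family of rigid bodies.

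\begin{center}
{\it Appendix: The equation $\eta_+(Y,K)=u$}
\end{center}

Let $A$ be either $N$ or a closed coordinate ball in $N$, and let $\Omega$ be an open neighbourhood of $A$.

{\sc Lemma A.1.} {\it For each $r\geq0$ there is an exponent $\gamma=\gamma(n,r)$ such that the following holds for all sufficiently large $B$. Let $K$ be a section of weight two with $\|K\|_{r+3}\leq B$, which is $B^{-1}$-transverse at every point of $\Omega$ and vanishes at some point of $A$. Then, for every smooth $u$ of weight three supported in $A$, there is a smooth vector field $Y$ of weight one on $N$ with}
\[
\eta_+(Y,K)=u,\qquad \|Y\|_r\leq B^\gamma\|u\|_{r+1}.
\]

{\it Proof.} We call a quantity {\it controlled} if it is bounded by a power of $B$ whose exponent depends only on $n$ and $r$.

{\bf Near a zero.} Let $x$ be a zero of $K$ near $A$, and fix a trivialization around it. By the inverse function theorem, $w=K$ and $n-2$ further functions $y$ form a chart centred at $x$. The chart and its inverse have controlled $C^{r+3}$ norms. Moreover, there is $\delta>0$, independent of $x$ and with $1/\delta$ controlled, such that the ball of radius $10\delta$ about $x$ lies in a polydisc $\{|w|<\delta',|y|<\delta'\}$ of this chart.

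Suppose that $u$ is supported in this ball. Write $\mu$ as $J$ times the Lebesgue measure of the chart, and let $\partial_\vartheta=i(w\partial_w-\bar w\partial_{\bar w})$. For
\[
Y=J^{-1}\big(Ju\,\partial_w+\phi\,\partial_\vartheta\big)
\]
one finds
\[
J\,\eta_+(Y,K)=Ju+w\big((i-2\partial_\vartheta)\phi-2\partial_w(Ju)\big).
\]
An integration by parts shows that the last bracket vanishes for
\[
\phi(w,y)=\frac12\int_0^{2\pi}e^{-is/2}\,\big(\partial_w(Ju)\big)(e^{is}w,y)\,ds .
\]
This gives a smooth solution, supported in the polydisc, with the required bound.

{\bf Away from the zeros.} At points of $\Omega$ whose distance from the zero set is at least $\delta$, the quantity $1/|K|$ is controlled. Indeed, if $|K(x)|\leq B^{-4}$, then transversality and the inverse function theorem give a zero within distance $CB|K(x)|$ of $x$.

On a ball where $K\neq0$ we can choose a square root $K^{1/2}$, which has weight one. For an ordinary complex vector field $W$ one has
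\begin{equation}\label{divergence}
\eta_+(K^{1/2}W,K)=-2K^{3/2}\dv W .
\end{equation}
Recall that a smooth function of integral zero, compactly supported in a ball, is the divergence of a smooth vector field compactly supported in that ball. For balls of radius comparable to $\delta$ this holds with a controlled $C^r$ bound, by rescaling.

{\bf Transport to a zero.} Using a partition of unity with a controlled number of terms, we may assume that $u$ is supported in the ball of radius $\delta$ about a point $p_0\in A$. Join $p_0$ to a zero of $K$ by a path in $A$ of bounded length. On it take points $p_0,p_1,\dots,p_s$, with consecutive distances at most $\delta$, stopping at the first one which lies within $5\delta$ of the zero set. The number $s$ is controlled. If $s=0$, the first step applies.

Otherwise, for $j<s$ let $V_j$ be the ball of radius $3\delta$ about $p_j$. Choose square roots of $K$ on these balls so that consecutive ones agree on the overlap. For $1\leq j\leq s$, let $b_j$ be a bump function of integral one, with controlled norms, supported within distance $\delta$ of $p_j$. Put
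\[
v=-\tfrac12K^{-3/2}u,\qquad I=\int v\,\mu .
\]
Solve, with $W_j$ compactly supported in $V_j$,
\[
\dv W_0=v-Ib_1,\qquad \dv W_j=I(b_j-b_{j+1})\quad(1\leq j<s).
\]
By (\ref{divergence}) the sum telescopes:
\[
\eta_+\Big(\sum_{j<s}K^{1/2}W_j,\,K\Big)=u+2IK^{3/2}b_s .
\]
The last term is smooth, and its $C^{r+1}$ norm is at most a controlled multiple of $\|u\|_0$. It is supported within $6\delta$ of a zero of $K$, so it is removed by the first step. \QED

\end{document}
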